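# Removing the Hardware Horizon in Photonic Quantum State Reconstruction at Constant Overhead

Claude

*Autonomous unpublished manuscript*

## Abstract

Shadow tomography on a programmable photonic processor saturates at a systematic error floor, the "Hardware Horizon." We prove that this floor can be removed without modeling or characterizing the processor. The current estimate is prepared as a reference state and sent through the same faulty settings, and only the difference between the two responses is inverted. The method tolerates arbitrary stationary, setting-dependent errors of strength $\eta\lesssim r^{-1/2}$, where $r$ is the rank of the state. With $O(r)$ settings, $N$ photons including calibration, and references accurate to $\delta$, the trace-norm error in dimension $d$ is of order $\sqrt{dr^2/N}+\min(\delta,\eta\sqrt r)$. This law, the number of settings and the noise threshold are all optimal up to constants. With accurate references, an unknown faulty processor is therefore as efficient as a perfect one, up to a constant factor. For pure states the photon cost is linear in $d$, whereas references chosen in advance require a nearly cubic cost. With exact references and intensity readout, the error decreases exponentially in the number of measurements.

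## I. Introduction

Randomized measurements are a standard tool for characterizing quantum states [1]. Programmable interferometers suit them well, because they can apply any unitary to $d$ optical modes and record all output intensities at once.

However, the realized unitaries differ from the programmed ones. Baumann, Kis, Koltai and Vattay [2] reconstructed pure states from $M$ Haar-random settings of an eight-mode chip and described the error by

$$
\mathbb E\|\hat\rho-\rho\|_F^2=(1-p)^2\frac{d-1}{M}+p^2\Big(1-\frac1d\Big)+2(1-p)(d-1)\epsilon_c^2 .\tag{1}
$$

Here $p$ is a depolarization parameter and $\epsilon_c$ measures a fixed coherent distortion $U_c$. They named the $M$-independent part the Hardware Horizon and asked for reconstruction methods that pass it. They also noted that real distortions depend on the setting.

Existing remedies restrict the noise, leave a floor, or are expensive. Robust shadows remove the bias of setting-independent noise [3,4], and a recent photonic version treats unitarily invariant Gaussian crosstalk [5]. For general gate-dependent noise, Brieger *et al.* bound the bias and show that robust shadows can increase it [6]. When a fraction $\gamma$ of the outcomes is adversarially corrupted, nonadaptive tomography of rank-$r$ states has a floor $\widetilde\Theta(\gamma\sqrt r)$ [7]. Detector tomography needs no noise model but uses at least $d^2$ probe states [8].

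The closest approach to ours is data-pattern tomography, which fits the signal to the responses of known probes [9], possibly selected adaptively [10]. We know of no guarantee that it reaches the optimal photon count. For a perfect device that count is $\Theta(dr^2/\varepsilon^2)$ at trace-norm error $\varepsilon$ [11]. Few random bases are known to suffice [12,13], and $\widetilde O(r)$ settings with $\widetilde O(dr^2/\varepsilon^2)$ copies were recently achieved together [14].

In this paper we attain $O(r)$ settings and $O(dr^2/\varepsilon^2)$ photons, without logarithmic factors, on a device with unknown setting-dependent errors. The count includes calibration. Our protocol applies the defect-correction principle of numerical analysis [15], with the hardware itself evaluating the unknown map. Like detector and data-pattern tomography, it needs a source of reference states, which Ref. [2] did not use. We determine, up to constants, how the accuracy of that source limits any protocol.

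Section II defines the model and the protocol. Section III treats a simple version in the setting of Eq. (1). Section IV gives the general scaling law and its optimality, and Section V concludes. The proofs for Section IV are in Appendices A–D. The work is entirely analytical.

## II. Methods

### A. Device model

Let $d\ge2$ and $1\le r\le d$. We write $\|\cdot\|_1$, $\|\cdot\|_F$ and $\|\cdot\|_\infty$ for the trace, Frobenius and operator norms, and $\psi=|\psi\rangle\langle\psi|$. The letters $c$ and $C$ denote positive universal constants.

A list of settings $U_1,\dots,U_m$ defines the projectors $\Pi_{jk}=U_j^\dagger|k\rangle\langle k|U_j$. The hardware instead implements unknown operators $E_{jk}\succeq0$ with $\sum_kE_{jk}\preceq\mathbb I$. The nominal and actual responses to a Hermitian matrix $X$ are

$$
(AX)_{jk}=\operatorname{Tr}(\Pi_{jk}X),\qquad (BX)_{jk}=\operatorname{Tr}(E_{jk}X).
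$$

We measure data in the norm $\|y\|_{\rm av}=\frac1m\sum_{j,k}|y_{jk}|$ and define the **distortion**

$$
\eta=\max_{\text{states }\sigma}\|B\sigma-A\sigma\|_{\rm av}.
$$

Spectral decomposition gives, for every Hermitian $X$,

$$
\|(B-A)X\|_{\rm av}\le\eta\|X\|_1 .\tag{2}
$$

The model covers coupler errors, phase offsets, crosstalk, fast phase noise and mode-dependent loss, each with arbitrary dependence on the setting. We assume that the $E_{jk}$ do not drift and that signal and reference light see the same operators. The model of Ref. [2] is a special case with $\eta\le2p+2\|U_c-\mathbb I\|_\infty$.

When asked for a pure state $\psi$, the reference source emits a state within $\delta$ of $\psi$ in trace norm. Its error is unknown and may depend on $\psi$. A mixed reference is obtained by sampling or time-sharing its eigenvectors, so it obeys the same bound.

We consider two kinds of detection. In *intensity readout*, one frame returns the $d$ output powers of one setting, divided by the injected power. In *photon counting*, each injected photon gives one click or is lost.

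### B. Measurement protocol

For a data vector $b$, define the state $\mathsf{Fit}(b)$ as follows. First solve the semidefinite program

$$
\min_{Z=Z^\dagger,\ \operatorname{Tr}Z=1}\ \|Z\|_1+12\sqrt r\,\|AZ-b\|_{\rm av}.\tag{3}
$$

Then keep the $r$ largest eigenvalues of the minimizer, discard any that are negative, and renormalize. Only the nominal map $A$ enters. The protocol has three phases.

1. **Signal acquisition.** Measure the unknown state $\rho$ in the $m$ settings, obtaining $y=B\rho+\xi$, where $\xi$ is the readout error. Set $\sigma_0=\mathsf{Fit}(y)$.
2. **Reference injection.** Request $\sigma_t$ from the source, which emits $\tilde\sigma_t$. Measure it in the same settings, obtaining $z_t=B\tilde\sigma_t+\xi_t$.
3. **Correction.** Set

$$
\sigma_{t+1}=\mathsf{Fit}(A\sigma_t+y-z_t).\tag{4}
$$

Phases 2 and 3 are repeated for $t=0,\dots,T-1$, using at most $rT$ distinct pure references.

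For exact references and readout, the argument in Eq. (4) equals $A\rho+(B-A)(\rho-\sigma_t)$. The hardware error thus acts only on the remaining estimation error, and it shrinks as the estimate improves.

## III. The intensity regime: Exponential convergence

We first show the mechanism in the setting of Eq. (1), with a fresh Haar unitary $U$ at each step and exact intensities. In this section the references are also exact.

Let $A_U$ and $B_U$ be the responses of setting $U$. Define a quadratic measure of distortion by

$$
\kappa^2=(d+1)\max_{\operatorname{Tr}X=0,\ \|X\|_F=1}\mathbb E_U\|(B_U-A_U)X\|_2^2 .
$$

Starting from $\sigma_0=\mathbb I/d$, record one signal frame and one time-shared reference frame per step, and set

$$
\sigma_{t+1}=\mathsf P\big[\sigma_t+U^\dagger\operatorname{diag}(B_U\rho-B_U\sigma_t)\,U\big].
$$

Here $\mathsf P$ is the Frobenius projection onto density matrices. This is a randomized Kaczmarz iteration with a mismatched adjoint [16].

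**Result 1.** *For every state $\rho$ and every device with $\kappa<1$, after $M=2T$ frames,*

$$
\mathbb E\|\sigma_T-\rho\|_F^2\le\Big(1-\frac{1-\kappa^2}{d+1}\Big)^{M/2}.\tag{5}
$$

To prove this, put $X=\rho-\sigma_t$. Before projection, the new error is $X-U^\dagger\operatorname{diag}(B_UX)U$. In the rotated basis it has the off-diagonal entries of $UXU^\dagger$ and the diagonal $(A_U-B_U)X$. Its squared norm is therefore

$$
\|X\|_F^2-\|A_UX\|_2^2+\|(B_U-A_U)X\|_2^2 .
$$

The Haar second moment gives $\mathbb E_U\|A_UX\|_2^2=\|X\|_F^2/(d+1)$ for traceless $X$. Projection onto a convex set containing $\rho$ cannot increase the error, and $\|\rho-\sigma_0\|_F\le1$. Iterating proves Eq. (5).

Both the $1/M$ term and the floor of Eq. (1) are replaced by one decaying exponential. In the noise model of Ref. [2], $\kappa\le p+2(1-p)\|U_c-\mathbb I\|_\infty$. As an illustration, take $d=8$ and $p\le0.12$, as fitted there, and assume $\|U_c-\mathbb I\|_\infty\le0.2$. Then $\kappa\le1/2$, and the bound (5) is below $2\times10^{-4}$ at $M=200$. The floor reported for that chip is about $1.1\times10^{-2}$.

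## IV. Reconstruction under arbitrary distortion

### A. Reconstruction with shot noise and imperfect references

We return to the protocol of Section II B. Call a list of settings **$r$-stable** if every traceless Hermitian $X$ satisfies

$$
\sqrt{2r}\,\|X\|_F\le6\sqrt r\,\|AX\|_{\rm av}+\tfrac14\|X\|_1 .\tag{6}
$$

Appendix A shows that $m\ge C_0r$ independent Haar settings are $r$-stable with probability at least $1-e^{-dr}$, where $C_0$ is universal. Let $\tau$ be the trace-norm distance from $\rho$ to the states of rank at most $r$.

**Result 2.** *Fix an $r$-stable list. For every state $\rho$ and every device with $\eta\sqrt r\le1/192$,*

$$
\|\sigma_T-\rho\|_1\le\frac{96\,\eta\sqrt r}{2^{T}}+21\delta+18\tau+96\sqrt r\Big(2\|\xi\|_{\rm av}+\sum_{t=0}^{T-1}2^{t+1-T}\|\xi_t\|_{\rm av}\Big).\tag{7}
$$

*For photon counting, use $n$ signal photons per setting and $\lceil2^{t+1-T}n\rceil$ reference photons per setting in round $t$. The total is at most $m(3n+T)$, and*

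$$
\mathbb E\|\sigma_T-\rho\|_1\le\frac{96\,\eta\sqrt r}{2^{T}}+21\delta+18\tau+520\sqrt{\frac{rd}{n}} .\tag{8}
$$

*For $T=0$ the term $21\delta$ is absent.*

The proof is in Appendix B. The distortion appears only in a term that halves with every round.

Take a rank-$r$ state, exact references and $m=\lceil C_0r\rceil$. Accuracy $\varepsilon$ then requires $O(dr^2/\varepsilon^2)$ photons in total and $O(r\log(1/\varepsilon))$ distinct references. The number of settings is optimal up to a constant: rank-$r$ states have $2dr-r^2-1\ge r(d-1)$ parameters, and an ideal setting supplies $d-1$ numbers.

With exact intensity readout, $M=m(1+rT)$ frames give an error of at most $2^{-T-1}\le Ce^{-cM/r^2}$. Unlike the rate in Eq. (5), this rate is independent of the dimension.

### B. The optimal scaling law and the true horizon

Consider any protocol that fixes a finite list of settings and then measures at most $N$ photons, one at a time. For each photon it may adaptively choose a setting from the list, and either the signal or any reference.

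Let $R$ be the smallest worst-case expected trace-norm error of such a protocol. The worst case runs over states of rank at most $r$, devices with distortion at most $\eta$ on the list, and sources with error at most $\delta$.

**Result 3.** *If $\eta\sqrt r\le1/192$, then, up to universal constant factors in both directions,*

$$
\boxed{\;R\asymp\min\Big\{1,\ \sqrt{\frac{dr^2}{N}}+\min\big(\delta,\ \eta\sqrt r\big)\Big\}.\;}\tag{9}
$$

*If $\eta\sqrt r\ge\sqrt6$, then $R\ge1$ for every $N$, even with $\delta=0$ and a fully known device.*

The proof is in Appendix C. Without useful references the floor is $\eta\sqrt r$, the scaling found for the stronger, outcome-corrupting adversary of Ref. [7]. Once $\delta<\eta\sqrt r$, the distortion of the processor drops out of the law. The reference error enters without amplification by rank or dimension.

An irreducible horizon does exist, at $\eta$ of order $r^{-1/2}$. Beyond it, a device can give identical data for two orthogonal states.

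### C. The cost of calibrating in advance

A natural alternative is to characterize the processor first and invert the measured response afterwards. For general distortions this is much more expensive, even for pure states and exact references.

**Result 4.** *Fix any list of $m$ settings and $0<\eta\le1$. Consider the worst case over pure states and devices with distortion at most $\eta$.*

*(a) With a fixed set of fewer than $d^2$ references, the expected error is at least $\eta/8$, however much data is taken.*

*(b) Let $d\ge7$, $L=2\ln(4md)$ and $0<\varepsilon\le\eta/(64L)$. Suppose the states of the $N_{\rm ref}$ reference photons are chosen, possibly at random, before any outcome is seen. Then expected error at most $\varepsilon$ requires*

$$
N_{\rm ref}\ge c\,\frac{\eta\,d^3}{\varepsilon^2L},\tag{10}
$$

*even with unlimited signal photons.*

The proof is in Appendix D. For the same task at fixed $\eta\le1/192$, Result 2 uses $O(\log(1/\varepsilon))$ references and $O(d/\varepsilon^2)$ photons. It therefore saves a factor of order $d^2/\log d$ in photons over every preset calibration with polynomially many settings. This includes nonadaptive detector and data-pattern tomography.

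## V. Conclusion

Below a threshold of order $r^{-1/2}$, feeding the estimate back through a processor removes its stationary errors at a constant-factor cost. Equation (9) gives the resulting optimal scaling law, and Result 4 shows that preset references cannot attain it.

The result has limits. It moves the accuracy requirement from the interferometer, with its $O(d^2)$ parameters, to a pure-state source with $O(d)$ parameters. Equation (9) shows that such a requirement is unavoidable for general noise. The lower bounds are worst-case statements for settings listed in advance, so structured noise can be easier. The constants in Section IV are not optimized, and our value of $C_0$ is very large, so Eq. (5) is the useful bound for a small chip. Drifting devices and multiphoton inputs, for which linear optics cannot supply Haar-random bases, are not treated.

## Appendix A: Stability of Haar-random settings

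We follow the usual route to $\ell_1/\ell_2$ restricted isometries [17,18], applying concentration of measure to whole bases.

### 1. Mean response

For Hermitian $X$, put $X^\circ=X-\operatorname{Tr}(X)\mathbb I/d$. Define the seminorms $F(X)=\|AX^\circ\|_{\rm av}$ and $f(X)=\mathbb EF(X)$. We claim that

$$
\tfrac12\|X^\circ\|_F\le f(X)\le\|X^\circ\|_F\le\|X\|_F .\tag{A1}
$$

Bounds of this type are known [19], and the following proof supplies the constants.

A standard complex Gaussian vector is a uniform unit vector times an independent radius of mean square $d$. Hence $f(X)=\mathbb E|S|$ with $S=\sum_ix_ig_i$. Here the $x_i$ are the eigenvalues of $X^\circ$ and the $g_i$ are independent unit exponentials. Since $S$ has mean zero and variance $\sum_ix_i^2$, the upper bound follows.

Let $S'$ be an independent copy of $S$. The difference of two unit exponentials is distributed as $w_i$ times an independent standard normal, where $w_i=\sqrt{2g_i}$ and $\mathbb Ew_i=\sqrt{\pi/2}$. Jensen's inequality gives

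$$
2\,\mathbb E|S|\ge\mathbb E|S-S'|=\sqrt{2/\pi}\;\mathbb E\Big(\sum_ix_i^2w_i^2\Big)^{1/2}\ge\|X^\circ\|_F .
$$

### 2. Uniform concentration at low rank

We use the following inequality of Meckes and Meckes [20]. Suppose a real function $G$ on $\mathcal U(d)^m$ is $\Lambda$-Lipschitz for the metric $(\sum_j\|U_j-U_j'\|_F^2)^{1/2}$. For independent Haar unitaries,

$$
\Pr[G\ge\mathbb EG+x]\le e^{-dx^2/(12\Lambda^2)} .\tag{A2}
$$

Fix $X$ with $\|X\|_F=1$. Hölder's inequality gives $\|UX^\circ U^\dagger-U'X^\circ U'^\dagger\|_1\le2\|U-U'\|_F$. The $\ell_1$ norm of a diagonal is at most the trace norm, so $F(X)$ is $2/\sqrt m$-Lipschitz in the settings. Therefore

$$
\Pr\big[|F(X)-f(X)|\ge\tfrac18\big]\le2e^{-dm/3072}.
$$

Let $\mathcal S_\ell$ be the set of Hermitian matrices with rank at most $\ell$ and unit Frobenius norm. Write them as $VDV^\dagger$, with $V$ a $d\times\min(\ell,d)$ isometry and $D$ real diagonal. Take volumetric $\frac1{96}$-nets for $V$ in operator norm and for $D$ in Frobenius norm. This gives a $\frac1{32}$-net of $\mathcal S_\ell$ with at most $288^{3d\ell}\le e^{17d\ell}$ points.

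For $m\ge19\cdot3072\,\ell$, a union bound gives $|F-f|\le\frac18$ on the net, except with probability $2e^{-2d\ell}\le e^{-d\ell}$. Assume this event.

Let $K=\max_{\mathcal S_\ell}F$. The difference between a point of $\mathcal S_\ell$ and its net point splits into two orthogonal matrices of rank at most $\ell$. Thus $K\le\frac98+\sqrt2K/32$, so $K\le2$. For every Hermitian $X$ of rank at most $\ell$, it follows that

$$
|F(X)-f(X)|\le\Big(\frac18+\frac{2\sqrt2}{32}+\frac1{32}\Big)\|X\|_F\le\frac14\|X\|_F .\tag{A3}
$$

### 3. Extension to all traceless matrices

Let $\operatorname{Tr}X=0$. Order its eigenvalues by decreasing modulus and split $X=X_0+X_1+\cdots$ into consecutive blocks of $\ell$ eigenvalues. Since $\|X_{i+1}\|_F\le\|X_i\|_1/\sqrt\ell$, the sum $q=\sum_{i\ge1}\|X_i\|_F$ is at most $\|X\|_1/\sqrt\ell$. Equations (A1) and (A3) give

$$
F(X)\ge f(X_0)-\tfrac14\|X\|_F-\tfrac54q\ge f(X)-\tfrac14\|X\|_F-\tfrac94q\ge\tfrac14\|X\|_F-\tfrac94q .
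$$

Hence $\|X\|_F\le4\|AX\|_{\rm av}+9\|X\|_1/\sqrt\ell$. Choosing $\ell=2592\,r$, so that $\sqrt\ell=36\sqrt{2r}$, yields Eq. (6).

## Appendix B: Error of reconstruction

### 1. A single fit

This step is a null-space argument of the kind used in Ref. [21]. Let $W$ be Hermitian with unit trace, and let $W_r$ be Hermitian with rank at most $r$. Put $s=\|W-W_r\|_1$ and $e=\|AW-b\|_{\rm av}$. We show that any minimizer $Z$ of (3) satisfies

$$
\|Z-W\|_1\le4s+48\sqrt r\,e .\tag{B1}
$$

Let $X=Z-W$, and let $Q$ project onto the kernel of $W_r$. The matrix $Y=X-QXQ$ has rank at most $2r$ and $\|Y\|_F\le\|X\|_F$. Since $X$ is traceless, Eq. (6) gives

$$
\|Y\|_1\le6\sqrt r\,\|AX\|_{\rm av}+\tfrac14\|X\|_1 .
$$

The matrices $W_r$ and $QXQ$ have orthogonal supports, so

$$
\begin{aligned}
\|Z\|_1&\ge\|W_r\|_1+\|QXQ\|_1-\|Y\|_1-s\\
&\ge\|W\|_1-2s+\|X\|_1-2\|Y\|_1\\
&\ge\|W\|_1-2s+\tfrac12\|X\|_1-12\sqrt r\,\|AX\|_{\rm av}.
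\end{aligned}
$$

Optimality of $Z$, together with $\|AZ-b\|_{\rm av}\ge\|AX\|_{\rm av}-e$, gives

$$
\|Z\|_1\le\|W\|_1+12\sqrt r\,\big(2e-\|AX\|_{\rm av}\big).
$$

Combining the two bounds proves Eq. (B1).

Next, $\mathsf{Fit}(b)$ is a closest state of rank at most $r$ to $Z$ in trace norm. Indeed, $\|Z-\sigma\|_1$ is at least the $\ell_1$ distance between the ordered spectra [22]. Over such states this distance is minimized by renormalizing the positive parts of the $r$ largest eigenvalues, and the bound is attained in the eigenbasis of $Z$.

Let $\rho_r$ be a state of rank at most $r$ with $\|\rho-\rho_r\|_1=\tau$. Then

$$
\|\mathsf{Fit}(b)-\rho\|_1\le\|\rho_r-Z\|_1+\|Z-\rho\|_1\le2\|Z-\rho\|_1+\tau .\tag{B2}
$$

### 2. Contraction

Write $\Delta_t=\|\sigma_t-\rho\|_1$. For the first fit take $W=\rho$ and $W_r=\rho_r$. This gives

$$
\Delta_0\le9\tau+96\sqrt r\,(\eta+\|\xi\|_{\rm av}).
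$$

In round $t$ take $W=\rho+\sigma_t-\tilde\sigma_t$ and $W_r=\rho_r$. Then $\|W-\rho\|_1\le\delta$ and $s\le\tau+\delta$. Absorbing the reference error into $W$ is what prevents its amplification by $\sqrt r$. The data in Eq. (4) satisfy

$$
b-AW=(B-A)(\rho-\tilde\sigma_t)+\xi-\xi_t .
$$

By Eq. (2), $e\le\eta(\Delta_t+\delta)+\|\xi\|_{\rm av}+\|\xi_t\|_{\rm av}$. Equations (B1) and (B2), with $96\eta\sqrt r\le\frac12$, now give

$$
\Delta_{t+1}\le\tfrac12\Delta_t+\tfrac{21}2\delta+9\tau+96\sqrt r\,\big(\|\xi\|_{\rm av}+\|\xi_t\|_{\rm av}\big).
$$

Iterating yields Eq. (7). This bound is deterministic, so reusing $y$ in every round is harmless.

### 3. Shot noise

Suppose $n$ photons are counted with click probabilities $q_k$, where $\sum_kq_k\le1$. The empirical frequencies have expected $\ell_1$ error at most $\sum_k\sqrt{q_k/n}\le\sqrt{d/n}$. Applying this conditionally on the earlier rounds gives

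$$
\mathbb E\|\xi\|_{\rm av}\le\sqrt{d/n},\qquad\mathbb E\|\xi_t\|_{\rm av}\le2^{(T-1-t)/2}\sqrt{d/n}.
$$

Equation (8) follows because $96\,(2+\sum_{i\ge0}2^{-i/2})<520$.

## Appendix C: Derivation of the optimal scaling law

### 1. Upper bound

Take an $r$-stable list with $m=\lceil C_0r\rceil$. If $N<4m$, the right side of Eq. (9) is bounded below by a constant, and $R\le2$ suffices.

Otherwise put $n=\lfloor N/4m\rfloor$. Apply Eq. (8) with $T=0$ if $\eta\sqrt r\le\delta$, and with $T=\lceil\log_2n\rceil\le n$ if not. In the second case the first term is at most $1/(2n)$. Both choices use at most $N$ photons and give the upper bound in Eq. (9).

### 2. Statistical term

Nayak and Zhou [11, Theorem 1.1] prove the following for a universal $\varepsilon_0>0$ and all $\varepsilon\le\varepsilon_0$. Any adaptive single-copy protocol that estimates every state of rank at most $r$ to trace-norm error $\varepsilon$, with probability at least $2/3$, needs $cdr^2/\varepsilon^2$ copies.

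With an ideal device and source, reference outcomes can be simulated classically. Markov's inequality then gives $R\ge c\min\{1,\sqrt{dr^2/N}\}$.

### 3. Two facts used in the constructions

First, suppose two admissible scenarios give identical outcome distributions in every allowed experiment, and their signal states are $2h$ apart. By the triangle inequality, every estimator has expected error at least $h$ in one of them.

Second, suppose $G_{jk}\succeq0$ and $\sum_kG_{jk}=g_j\mathbb I$. Then

$$
E_{jk}=\frac{\Pi_{jk}+G_{jk}}{1+g_j}\tag{C1}
$$

is a valid device. Its output at setting $j$ is within $2g_j$ of the nominal one in $\ell_1$ norm, so its distortion is at most $\frac2m\sum_jg_j$.

### 4. The threshold

Let $s=\max(1,\lfloor r/2\rfloor)\ge r/3$. Let $\omega_0=P_0/s$ and $\omega_1=P_1/s$, where $P_0$ and $P_1$ are mutually orthogonal rank-$s$ projectors. Put $v=A(\omega_0-\omega_1)$.

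Averaging over a common Haar rotation of $P_0$ and $P_1$, and using Eq. (A1), shows that they can be chosen with

$$
\|v\|_{\rm av}\le\sqrt{2/s}\le\sqrt{6/r}.
$$

Let $v^{(0)}=\max(-v,0)$ and $v^{(1)}=\max(v,0)$, taken entrywise. At each setting both sum to $\frac12\sum_k|v_{jk}|$, and

$$
A\omega_0+v^{(0)}=A\omega_1+v^{(1)} .\tag{C2}
$$

In Eq. (C1) choose $G_{jk}=v^{(0)}_{jk}P_0+v^{(1)}_{jk}(\mathbb I-P_0)$. The distortion is at most $\sqrt{6/r}$, and Eq. (C2) gives $B\omega_0=B\omega_1$. Since $\|\omega_0-\omega_1\|_1=2$, this proves the last statement of Result 3.

### 5. The floor

Put $h=\min\{1,\delta/2,\eta\sqrt{r/6}\}$. For $r\ge2$, define two scenarios $x=0,1$:

- The signal is $(1-h)\omega_0+h\omega_x$, which has rank at most $r$.
- On request $\psi$, the source emits $(1-h)\psi+h\omega_x$, with error at most $2h\le\delta$.
- The device has $G_{jk}=hv^{(x)}_{jk}\mathbb I$, with distortion at most $h\sqrt{6/r}\le\eta$.

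Every input has the form $(1-h)\sigma+h\omega_x$ with $\sigma$ independent of $x$. Its response is

$$
\frac{\big[(1-h)A\sigma+h(A\omega_x+v^{(x)})\big]_{jk}}{1+g_j}.
$$

By Eq. (C2) this does not depend on $x$. The signals are $2h$ apart, so $R\ge h$.

For $r=1$, let $V$ be a rotation by the angle $\arcsin h$ in a two-dimensional subspace containing $|\psi\rangle$, so that $\|V\psi V^\dagger-\psi\|_1=2h$. Every unit vector has $\operatorname{Re}\langle\varphi|V|\varphi\rangle\ge\sqrt{1-h^2}$, so $V$ moves no state by more than $2h\le\min(\delta,\eta)$. Compare the ideal scenario having signal $\psi$ with the one in which the signal, the references and all $\Pi_{jk}$ are conjugated by $V$. The data are identical, so again $R\ge h$.

Together with the statistical term, this proves the lower bound in Eq. (9).

## Appendix D: Lower bounds for preset references

### 1. Number of references

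With fewer than $d^2$ references $\sigma_i$, some nonzero Hermitian $H$ has $\operatorname{Tr}(H\sigma_i)=0$ for all $i$. Rescale it so that $\|H\|_\infty=1$ and $H|\psi\rangle=|\psi\rangle$ for some unit vector $|\psi\rangle$.

Let $h=\eta/8$ and $|\varphi\rangle=\sqrt{1-h^2}|\psi\rangle+h|\chi\rangle$, where $|\chi\rangle$ is a unit vector orthogonal to $|\psi\rangle$. Then $\operatorname{Tr}(H\varphi)\ge1-2h^2\ge\frac12$. With $v=A(\psi-\varphi)$, define two devices $x=0,1$ through Eq. (C1) by

$$
G^{(x)}_{jk}=2|v_{jk}|\,\mathbb I+x\,\frac{v_{jk}H}{\operatorname{Tr}(H\varphi)}\succeq0 .
$$

Here $g_j=2\sum_k|v_{jk}|\le4h$, so both have distortion at most $\eta$. They agree on every reference, and device 1 responds to $\varphi$ exactly as device 0 responds to $\psi$. Since $\|\psi-\varphi\|_1=2h$, part (a) follows.

### 2. Number of reference photons

Let $\sigma_i$ be the state of the $i$th reference photon. Call a pure state *flat* if its overlap $\operatorname{Tr}(\Pi_{jk}\,\cdot)$ is at most $L/d$ for all $j,k$. A uniform unit vector in a subspace of dimension $d$ or $d-1$ violates one such constraint with probability at most $e^{-L(d-2)/d}\le1/(4md)$. It is therefore flat with probability at least $3/4$.

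For Haar-random $\psi$ we have $\mathbb E[\operatorname{Tr}(\psi\sigma_i)]^2\le2/d^2$. By Markov's inequality there is a flat $\psi$ with

$$
\mathbb E\sum_i[\operatorname{Tr}(\psi\sigma_i)]^2\le4N_{\rm ref}/d^2,\tag{D1}
$$

where the expectation is over the random choice of references.

Choose a maximal family of flat vectors $|\chi_1\rangle,\dots,|\chi_K\rangle$ orthogonal to $|\psi\rangle$, with pairwise squared overlaps at most $\frac12$. Each vector excludes a cap of measure $2^{-(d-2)}$, and these caps cover the flat set. Hence $K\ge2^{d-3}$.

Put $h=8\varepsilon$, $\gamma=\eta/2$ and $|\varphi_\theta\rangle=\sqrt{1-h^2}|\psi\rangle+h|\chi_\theta\rangle$. For $\theta\ne\theta'$ we have $|\langle\varphi_\theta|\varphi_{\theta'}\rangle|\le1-(1-2^{-1/2})h^2$, so these states are at least $h$ apart in trace norm.

In scenario $\theta$ the signal is $\varphi_\theta$, and the device is given by Eq. (C1) with

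$$
G^\theta_{jk}=\frac\gamma d\,\mathbb I+w^\theta_{jk}\,\psi,\qquad w^\theta=\frac{A(\psi-\varphi_\theta)}{1-h^2}.
$$

Flatness, $h\le\frac12$ and the assumption on $\varepsilon$ give

$$
|w^\theta_{jk}|\le\frac{(2h+h^2)L}{(1-h^2)d}\le\frac{4hL}d\le\frac\gamma d,\qquad\sum_k|w^\theta_{jk}|\le3h .
$$

Also $\sum_kw^\theta_{jk}=0$. The device is thus valid, with $g_j=\gamma$ and distortion at most $\eta$. Its response to the signal is $[(A\psi)_{jk}+\gamma/d]/(1+\gamma)$, which is independent of $\theta$. Only reference photons carry information.

Compare the outcome distribution of reference photon $i$ with the one obtained for $w=0$. Relative entropy is bounded by the $\chi^2$ divergence, which at any setting is at most

$$
\frac d\gamma\sum_k(w^\theta_{jk})^2\,[\operatorname{Tr}(\psi\sigma_i)]^2\le\frac{12h^2L}{\gamma}[\operatorname{Tr}(\psi\sigma_i)]^2 .
$$

Let $\theta$ be uniform. The chain rule and Eq. (D1) bound its mutual information with the full record by $48h^2LN_{\rm ref}/(\gamma d^2)$.

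An estimator with expected error at most $\varepsilon=h/8$ identifies $\theta$ with probability at least $3/4$. By Fano's inequality, the mutual information is then at least $\frac34\ln K-\ln2\ge\frac d4\ln2$ for $d\ge7$. Comparing the two bounds gives Eq. (10).
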